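\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title[Best constants for lacunary M\"untz spaces]{Lacunary M\"untz spaces:\\ the best constants in the Gurariy--Macaev theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The normalized monomials of a lacunary M\"untz space $M_\Lambda^p$ are equivalent to the canonical basis of $\ell^p$, and Gaillard and Lef\`evre showed that this equivalence is almost isometric when the ratio of lacunarity is large. We find the best lower and upper constants for every $p\in[1,+\infty)$ and every ratio $r>1$. They come from a comparison principle: both constants improve when the exponents are moved apart, so that geometric sequences are extremal. In particular, the smallest ratio which ensures constants $1\pm\eps$ is asymptotic to $(p'/\eps)^p$ when $p>1$. We also find the best constants for the uniform norm, that is, in the high indices theorem of Hardy and Littlewood.
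\end{abstract}

\subjclass[2020]{30B10, 41A17, 41A44, 46B15}
\keywords{M\"untz spaces, lacunary sequences, best constants, sign changes, high indices theorem}

\maketitle

\section{Introduction}

For $p\in[1,+\infty]$, we write $\|\cdot\|_p$ for the norm of $L^p([0,1])$, of $L^p(\R)$ or of $\ell^p$, according to the context, and $p'$ for the conjugate exponent. The space of finitely supported complex sequences is $c_{00}$. Given $r>1$, an increasing sequence $(u_n)_n$ of non-negative numbers is \emph{$r$-lacunary} if $u_{n+1}\ge ru_n$ for all $n$, and it is \emph{lacunary} if this holds for some $r>1$.

Let $\Lambda=(\lambda_n)_{n\ge0}$ be an increasing sequence of non-negative numbers and let $p<+\infty$. The M\"untz space $M_\Lambda^p$ is the closed span in $L^p([0,1])$ of the normalized monomials
$$f_n(t)=q_n^{1/p}\,t^{\lambda_n},\qquad\text{where } q_n=p\lambda_n+1 .$$
By a theorem of Gurariy and Macaev (\cite{GM}, see also \cite{GuL}), $(f_n)_n$ is equivalent to the canonical basis of $\ell^p$ exactly when $\Lambda$ is lacunary. Gaillard and Lef\`evre made this quantitative for large ratios. They proved in \cite[Th.~3.6, Rem.~3.7]{GaL} that, for $p>1$ and $\eps\in(0,1)$,
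\begin{equation}\label{eq:eps}
\forall a\in\ell^p,\qquad (1-\eps)\|a\|_p\le\Big\|\sum_n a_nf_n\Big\|_p\le(1+\eps)\|a\|_p
\end{equation}
as soon as $(q_n)_n$ is $r$-lacunary with
\begin{equation}\label{eq:GL}
r=\Big(1+\frac{4q^{1/(q-1)}}{\eps}\Big)^{q(q-1)},\qquad q=\max\{p,p'\}.
\end{equation}
Fricain and Lef\`evre \cite{FL} then treated complex exponents for $p=2$ by means of model spaces, and Latocca and Munnier \cite{LM} proved weighted inequalities of Gurariy--Macaev type with unspecified constants. For $p=2$, sharp bounds can be derived from the Hilbert-type inequalities of Carneiro, Littmann and Vaaler \cite{CLV} (see \S\ref{ss:two}). For $p\ne2$ we have not found the best constants in the literature, nor the true order of the ratio needed for \eqref{eq:eps}.

This paper gives the best constants for all $p$ and all $r$. Put
\begin{equation}\label{eq:AB}
\begin{aligned}
A_p(r)&=\Big(\int_1^r\Big|\sum_{k\in\Z}(-1)^k\,r^{k/p}e^{-r^kx/p}\Big|^p\,dx\Big)^{1/p},\\
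B_p(r)&=\Big(\int_1^r\Big(\sum_{k\in\Z}r^{k/p}e^{-r^kx/p}\Big)^p\,dx\Big)^{1/p}.
\end{aligned}
\end{equation}
Our main result (Th.~\ref{thm:main}) is that, \emph{for every $p\in[1,+\infty)$, every $r>1$ and every $\Lambda$ such that $(q_n)_n$ is $r$-lacunary,
$$\forall a\in\ell^p,\qquad A_p(r)\|a\|_p\le\Big\|\sum_n a_nf_n\Big\|_p\le B_p(r)\|a\|_p ,$$
and neither constant can be improved.} It follows that, as $\eps\to0$, the optimal replacement for \eqref{eq:GL} is asymptotic to $(p'/\eps)^p$ if $p>1$, and to $\frac2\eps\log\frac1\eps$ if $p=1$ (Cor.~\ref{cor:eps}). In the uniform norm, lacunary monomials are equivalent to the summing basis \cite{GM}. This is a form of the high indices theorem of Hardy and Littlewood (\cite{HL}, \cite{I}). We show that the best lower constant there is $A_1(r)$ (Th.~\ref{thm:infty}).

The proof of \eqref{eq:eps} in \cite{GaL} treats the interactions between distinct monomials as an error term, which is only possible for large $r$. We count zeros instead. A change of variable turns the $f_n$ into translates of one totally positive function, and the Descartes--Laguerre rule of signs then applies to the nonlinear Euler--Lagrange equation of the problem. This use of sign changes comes from the theory of $n$-widths, in particular from Pinkus \cite{P} and Buslaev and Tikhomirov \cite{BT}. Let us also mention that Krishtal and Wu \cite{KW} recently bounded the coefficients of a sum of separated translates of a totally positive kernel by its uniform norm. The main new steps here are a max--min formula for the lower constant (Prop.~\ref{prop:maxmin}) and the monotonicity of each term of this formula (Lemma~\ref{lem:mono}).

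Section 2 contains the change of variable and the rules of signs. In section 3 we prove that both constants improve when the ratios $q_{n+1}/q_n$ increase. In section 4 we compute the constants of a geometric sequence and obtain the main theorem. Section 5 deals with large and small ratios, and with the cases $p=2$ and $p=+\infty$.

\section{Preliminary results}

We fix $p\in[1,+\infty)$ and $\alpha,\beta>0$, and we put
$$g(u)=\exp\big(-\alpha u-\beta e^{-u}\big),\qquad u\in\R .$$
Both $g$ and $g'$ are $O(e^{-\alpha|u|})$. The link with M\"untz spaces is the substitution $t=\exp(-e^{-u})$, for which $dt=te^{-u}du$. If $\alpha=\beta=1/p$, then $f_n(t)(te^{-u})^{1/p}=g(u-\log q_n)$, and so
\begin{equation}\label{eq:change}
\Big\|\sum_n a_nf_n\Big\|_{L^p([0,1])}=\Big\|\sum_n a_n\,g(\cdot-\log q_n)\Big\|_{L^p(\R)}\qquad(a\in c_{00}).
\end{equation}

\begin{defin}
For $s=(s_1<\dots<s_N)$, we denote by $A(s)$ and $B(s)$ the best constants such that
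\begin{equation}\label{eq:As}
\forall a\in\R^N,\qquad A(s)\|a\|_p\le\Big\|\sum_{n=1}^N a_n\,g(\cdot-s_n)\Big\|_p\le B(s)\|a\|_p .
\end{equation}
\end{defin}

These constants do not change when $s$ is translated. Moreover \eqref{eq:As} holds for complex $a$ as well: apply it to $\operatorname{Re}(e^{i\tau}a)$, take $p$-th powers and integrate over $\tau\in[0,2\pi]$.

A real sequence $(c_n)$ \emph{alternates} if its terms are non-zero and $c_nc_{n+1}<0$ for all $n$. A real measure $\nu$ on an interval has \emph{at most $m$ sign changes} if this interval can be partitioned into at most $m+1$ intervals, on each of which $\nu\ge0$ or $\nu\le0$. We identify a function $\psi$ with the measure $\psi(u)\,du$. Zeros are always real, and counted with multiplicity. The next lemma is the classical rule of Descartes and Laguerre (see \cite[Part V]{PS}, \cite{K}), and we recall its proof.

\begin{lem}\label{lem:descartes}
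Let $\nu\neq0$ be a finite real measure or a bounded real function on $\R$, with at most $m$ sign changes. Then each of the functions
$$u\mapsto (g*\nu)(u)=\int g(u-s)\,d\nu(s)\qquad\text{and}\qquad s\mapsto\int g(u-s)\,d\nu(u)$$
is real analytic and has at most $m$ zeros.
\end{lem}

\begin{proof}
Put $x=e^s$, $y=\beta e^{-u}$ in the first case, and $x=e^{-u}$, $y=\beta e^s$ in the second. Up to a positive analytic factor, the function becomes
$$L(y)=\int_{(0,+\infty)}e^{-xy}\,d\rho(x),$$
where $\rho\ne0$ has at most $m$ sign changes and the integral converges absolutely for all $y>0$. We argue by induction on $m$. If $\rho$ has constant sign, $L$ has no zero. Otherwise, let $c$ be the common endpoint of two consecutive intervals in a partition with as few intervals as possible. The measure $(c-x)\,d\rho(x)$ is non-zero and has at most $m-1$ sign changes. Its transform is $e^{-cy}(e^{cy}L)'$, and Rolle's theorem ends the proof.
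\end{proof}

In particular, distinct translates of $g$ are linearly independent, so that $A(s)>0$.

When $p>1$, we put $\Phi(y)=|y|^{p-1}\operatorname{sgn}y$. To a finitely supported real measure $\mu$ we associate the function
$$H_\mu(x)=\int_\R\Phi\big((g*\mu)(u)\big)\,g(u-x)\,du .$$
We have $H_{c\mu}=\Phi(c)H_\mu$ for $c\in\R$. If $\mu=\sum_na_n\delta_{s_n}$, then
\begin{equation}\label{eq:grad}
H_\mu(s_n)=\frac{\partial}{\partial a_n}\Big(\frac1p\|g*\mu\|_p^p\Big)
\qquad\text{and}\qquad
\sum_na_nH_\mu(s_n)=\|g*\mu\|_p^p .
\end{equation}
Although $\mu\mapsto H_\mu$ is not linear, the rule of signs holds for differences.

\begin{lem}\label{lem:count}
Let $p>1$ and let $\mu\ne\nu$ be finitely supported real measures such that $\mu-\nu$ is carried by $x_1<\dots<x_K$. Then $H_\mu-H_\nu$ has at most $K-1$ zeros. If it has $K-1$ zeros, the masses of $\mu-\nu$ at $x_1,\dots,x_K$ alternate.
\end{lem}

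\begin{proof}
Suppose that $\mu-\nu$ has at most $m$ sign changes. By Lemma~\ref{lem:descartes}, $g*\mu-g*\nu$ has at most $m$ zeros. Since $\Phi$ is one-to-one, the bounded continuous function $\Phi(g*\mu)-\Phi(g*\nu)$ vanishes at the same points, so it has at most $m$ sign changes. By Lemma~\ref{lem:descartes} again, $H_\mu-H_\nu$ has at most $m$ zeros. We may always take $m=K-1$, and we may take $m=K-2$ if the masses do not alternate.
\end{proof}

\section{A comparison principle}

For two increasing finite sequences $s$ and $\tilde s$ of the same length, we write $s\preceq\tilde s$ when $s_{n+1}-s_n\le\tilde s_{n+1}-\tilde s_n$ for all $n$. We are going to show that $\tilde s$ then has better constants than $s$. We may assume that the length $N$ is at least $2$.

We begin with the upper constant. Here the statement is a one-dimensional inequality of Kneser--Poulsen type. Such inequalities are studied in \cite{AALMZ}, and a related computation for the Gaussian kernel is made in \cite{AL}.

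\begin{prop}\label{prop:upper}
If $s\preceq\tilde s$, then $B(\tilde s)\le B(s)$.
\end{prop}

\begin{proof}
Since $g>0$, only non-negative coefficients matter, and by continuity we may take all $a_n>0$. It is enough to widen one gap at a time. For $1\le m<N$ and $\tau\ge0$, let
$$U=\sum_{n\le m}a_n\,g(\cdot-s_n),\qquad V=\sum_{n>m}a_n\,g(\cdot-s_n-\tau),\qquad F=U+V .$$
When $x<y$, the quotient $g(u-x)/g(u-y)=e^{\alpha(x-y)}\exp\big(\beta(e^y-e^x)e^{-u}\big)$ decreases in $u$. Hence each $g(\cdot-s_n-\tau)/U$ with $n>m$ increases. So do $V/U$ and $v=V/F\in(0,1)$. We have $\partial_\tau F=-V'=-(vF)'$, and an integration by parts gives
$$\frac{d}{d\tau}\int_\R F^p=-p\int_\R v'F^p-\int_\R v\,(F^p)'=-(p-1)\int_\R v'F^p\le0 .\qedhere$$
\end{proof}

For the lower constant, the coefficients have to change with the points. We control them by prescribing the zeros of $H_\mu$. Until Th.~\ref{thm:comparison}, we assume that $p>1$. A \emph{configuration} is an increasing sequence
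$$z=(s_1<w_1<s_2<\dots<w_{N-1}<s_N),$$
and the points $s_n$ are its \emph{nodes}.

\begin{lem}\label{lem:config}
Given a configuration $z$, there is a real measure $\mu=\sum_na_n\delta_{s_n}\ne0$, unique up to a scalar factor, such that $H_\mu(w_l)=0$ for all $l$. The $w_l$ are the only zeros of $H_\mu$ and they are simple. The sequence $(a_n)$ alternates, and $a_nH_\mu(s_n)>0$ for all $n$.
\end{lem}

\begin{proof}
The map $a\mapsto(H_\mu(w_l))_l$, from the unit sphere of $\R^N$ to $\R^{N-1}$, is odd and continuous. It vanishes somewhere by the Borsuk--Ulam theorem. Lemma~\ref{lem:count} with $\nu=0$ gives the assertion on the zeros and shows that $(a_n)$ alternates. Since the zeros are simple, $(H_\mu(s_n))$ alternates too. The products $a_nH_\mu(s_n)$ thus have the same sign, which is positive by \eqref{eq:grad}.

Finally, let $\mu$ and $\nu$ be two solutions with the same mass at $s_1$. Then $\mu-\nu$ is carried by $N-1$ points and $H_\mu-H_\nu$ has at least $N-1$ zeros. Lemma~\ref{lem:count} forces $\mu=\nu$.
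\end{proof}

With this measure $\mu$, we define
$$R_n(z)=\frac{H_\mu(s_n)}{\Phi(a_n)}>0\qquad(1\le n\le N).$$
These numbers do not depend on the normalization of $\mu$, and do not change when $z$ is translated. They give a formula of Collatz--Wielandt type for $A(s)$.

\begin{prop}\label{prop:maxmin}
We have $\displaystyle A(s)^p=\max_z\min_nR_n(z)$, where $z$ runs over the configurations with nodes $s$.
\end{prop}

\begin{proof}
Let $z$ be such a configuration and let $\mu=\sum a_n\delta_{s_n}$ be given by Lemma~\ref{lem:config}. Choose $b\ne0$ giving equality on the left of \eqref{eq:As}, and put $\nu=\sum b_n\delta_{s_n}$. The non-negative function $\|g*\nu\|_p^p-A(s)^p\|b\|_p^p$ has a minimum at $b$, so \eqref{eq:grad} gives
$$H_\nu(s_n)=A(s)^p\,\Phi(b_n)\qquad(1\le n\le N).$$
After multiplying $b$ by a non-zero scalar, we have $|b_n|\le|a_n|$ for all $n$, and $b_m=a_m$ for some $m$. Suppose that $A(s)^p<R_n(z)$ for all $n$. Then $|H_\nu(s_n)|<|H_\mu(s_n)|$, so the values of $H_\mu-H_\nu$ at the nodes alternate. Hence $\mu\ne\nu$ and $H_\mu-H_\nu$ has at least $N-1$ zeros. As $\mu-\nu$ is carried by $N-1$ points, this contradicts Lemma~\ref{lem:count}. Therefore $A(s)^p\ge\min_nR_n(z)$.

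We now construct a configuration giving equality. For $a\in\R^N$ and $\mu=\sum a_n\delta_{s_n}$, let $T(a)=(H_\mu(s_n))_n$. By \eqref{eq:grad}, $T$ is the gradient of a strictly convex $C^1$ function of superlinear growth, so it is a continuous bijection of $\R^N$. It is proper, since $\langle T(a),a\rangle\ge A(s)^p\|a\|_p^p$. Thus $T$ is a homeomorphism. Consider the simplex
$$\Delta=\big\{c\in\R^N:\ (-1)^nc_n\ge0\text{ for all }n,\ \|c\|_1=1\big\}.$$

Let $c\in\Delta$ and $a=T^{-1}(c)\neq0$. We claim that $H_\mu$ has $N-1$ zeros. If it has fewer, it is the product of a positive function and of a polynomial $P\ne0$ of degree at most $N-2$, and $(-1)^nP(s_n)\ge0$ for all $n$. In the identity
$$\sum_{n=1}^N\frac{P(s_n)}{\prod_{k\ne n}(s_n-s_k)}=0$$
no two terms have opposite signs. So $P$ vanishes at the $N$ nodes, which is impossible. The claim and Lemma~\ref{lem:count} show that $a$ alternates. Since $\langle c,a\rangle>0$, we get $(-1)^na_n>0$ for all $n$.

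Consequently $c\mapsto(\Phi(a_n))_n\big/\sum_k|a_k|^{p-1}$ is a continuous map of $\Delta$ into itself. Brouwer's theorem gives an alternating $a$ and $\kappa>0$ such that $H_\mu(s_n)=\kappa\,\Phi(a_n)$ for all $n$. Then $H_\mu$ has a zero $w_l$ in each interval $(s_l,s_{l+1})$. For the resulting configuration, $R_n(z)=\kappa$ for all $n$, and \eqref{eq:grad} gives $\kappa=\|g*\mu\|_p^p/\|a\|_p^p\ge A(s)^p$.
\end{proof}

\begin{lem}\label{lem:mono}
If two configurations satisfy $z\preceq\tilde z$, then $R_n(z)\le R_n(\tilde z)$ for every $n$.
\end{lem}

\begin{proof}
Fix $n$ and translate $\tilde z$ so that $\tilde s_n=s_n$. Each point of $\tilde z$ is then on the same side of $s_n$ as the corresponding point of $z$, and at least as far from $s_n$. Replace the points of $z$ by those of $\tilde z$ one at a time, working on each side from the outermost point inwards. All the intermediate sequences are configurations. So we may assume that $\tilde z$ is obtained from $z$ by moving a single point away from $s_n$.

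Let $\mu=\sum a_k\delta_{s_k}$ and $\tilde\mu=\sum\tilde a_k\delta_{\tilde s_k}$ be given by Lemma~\ref{lem:config}, and write $H=H_\mu$, $\tilde H=H_{\tilde\mu}$.

\emph{First case: the point $w_l$ is moved to $\tilde w_l$.} We normalize by $a_n=\tilde a_n=1$, so that $H(s_n)=R_n(z)$ and $\tilde H(s_n)=R_n(\tilde z)$. Since $H(w_l)=0\ne\tilde H(w_l)$, the measure $\mu-\tilde\mu$ is non-zero. It is carried by $N-1$ points. By Lemma~\ref{lem:count}, the $N-2$ points $w_i$, $i\ne l$, are simple zeros of $H-\tilde H$, and there is no other zero. Hence $(H-\tilde H)/\tilde H$ extends to a continuous function without zeros on $\R\setminus\{\tilde w_l\}$. Its value at $w_l$ is $-1$. As $s_n$ and $w_l$ lie on the same side of $\tilde w_l$, it is negative at $s_n$. This means that $R_n(z)<R_n(\tilde z)$.

\emph{Second case: the node $s_l$, $l\ne n$, is moved to $\tilde s_l$.} This time we normalize by $H(s_n)=\tilde H(s_n)=1$, so that $a_n>0$ and $\tilde a_n>0$. The measure $\mu-\tilde\mu$ is carried by $N+1$ points, and its mass at $s_l$ is $a_l$, which has the sign of $(-1)^{l-n}$. The function $H-\tilde H$ vanishes at the $N$ points $w_1,\dots,w_{N-1},s_n$. By Lemma~\ref{lem:count}, the $N+1$ masses of $\mu-\tilde\mu$ alternate. Since $\tilde s_l$ does not lie between $s_n$ and $s_l$, the mass at $s_n$ is positive. Thus $a_n>\tilde a_n$, and
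$$R_n(z)=a_n^{1-p}<\tilde a_n^{1-p}=R_n(\tilde z).\qedhere$$
\end{proof}

\begin{thm}\label{thm:comparison}
Let $p\in[1,+\infty)$. If $s\preceq\tilde s$, then
$$A(s)\le A(\tilde s)\le B(\tilde s)\le B(s).$$
\end{thm}

\begin{proof}
In view of Prop.~\ref{prop:upper}, only the first inequality needs a proof. Let $p>1$, and let $z$ attain the maximum in Prop.~\ref{prop:maxmin} for the nodes $s$. The points $\tilde w_l=\tilde s_l+(w_l-s_l)$ define a configuration $\tilde z$ with nodes $\tilde s$, and $z\preceq\tilde z$. Hence
$$A(\tilde s)^p\ge\min_nR_n(\tilde z)\ge\min_nR_n(z)=A(s)^p .$$
For fixed $g$ and $s$, the quotient $\|\sum a_ng(\cdot-s_n)\|_p/\|a\|_p$ is continuous in $(p,a)$ on the product of $[1,2]$ and the Euclidean unit sphere. So $A(s)$ is continuous in $p$, and the case $p=1$ follows.
\end{proof}

\section{Geometric sequences and the best constants}

When $(q_n)_n$ is geometric, the points $\log q_n$ form an arithmetic progression. We fix its step $h>0$, and we put $I_k=[kh,(k+1)h)$ and
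$$E(u)=\sum_{k\in\Z}(-1)^kg(u-kh),\qquad G(u)=\sum_{k\in\Z}g(u-kh).$$
Then $E(u+h)=-E(u)$ and $G(u+h)=G(u)$. The Fourier transform of $g$ is $\widehat g(\xi)=\int g(u)e^{-i\xi u}du=\beta^{-\alpha-i\xi}\,\Gamma(\alpha+i\xi)$, and the Poisson formula gives
\begin{equation}\label{eq:poisson}
E(u)=\frac1h\sum_{j\text{ odd}}\widehat g\Big(\frac{\pi j}h\Big)e^{i\pi ju/h},\qquad
G(u)=\frac1h\sum_{j\text{ even}}\widehat g\Big(\frac{\pi j}h\Big)e^{i\pi ju/h}.
\end{equation}
In particular $E$ is real analytic and not identically zero. It will play the part that the Euler splines play in cardinal spline interpolation \cite{S}. We need a periodic form of the rule of signs.

\begin{lem}\label{lem:periodic}
Let $M\ge1$ be an integer and let $\nu$ be a locally finite, $2Mh$-periodic real measure. Assume that $(-1)^k\nu\ge0$ on $I_k$ for every $k$, and that $\nu$ vanishes on one of the intervals $I_k$. Then there is no $\theta\in\R$ for which the sequence $\big((g*\nu)(\theta+jh)\big)_{j\in\Z}$ alternates.
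\end{lem}

\begin{proof}
Suppose that this sequence alternates. Being periodic, it is bounded below in modulus by some $\delta>0$. For an integer $L\geq 1$, let $\nu_L$ be the restriction of $\nu$ to $[0,2MLh)$. Since $g$ decays exponentially, there is an integer $C$, independent of $L$, such that
$$\big|\big(g*(\nu-\nu_L)\big)(\theta+jh)\big|<\delta\qquad\text{for } C\le j\le 2ML-C .$$
So $g*\nu_L$ has at least $2ML-2C$ zeros. But $\nu_L\ne0$ is carried by $(2M-1)L$ of the intervals $I_k$, so it has fewer than $(2M-1)L$ sign changes. For $L>2C$ this contradicts Lemma~\ref{lem:descartes}.
\end{proof}

\begin{prop}\label{prop:lattice}
Let $p\in[1,+\infty)$. For every finitely supported real sequence $a$,
$$\|E\|_{L^p(0,h)}\|a\|_p\le\Big\|\sum_ka_k\,g(\cdot-kh)\Big\|_p\le\|G\|_{L^p(0,h)}\|a\|_p .$$
The two bounds are asymptotically attained, as $N\to+\infty$, by the sequences $((-1)^k)_{1\le k\le N}$ and $(1)_{1\le k\le N}$ respectively.
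\end{prop}

\begin{proof}
Let $F=\sum a_kg(\cdot-kh)$. For the upper bound we use H\"older's inequality as in \cite[Prop.~2.6]{GaL}:
$$|F|^p\le G^{p-1}\sum_k|a_k|^pg(\cdot-kh).$$
It remains to integrate, since $\int_\R G^{p-1}g(\cdot-kh)=\int_0^hG^p$ by periodicity.

For the lower bound, fix $\theta$ such that $E(\theta)\ne0$. For a bounded sequence $b$, put $(Kb)_j=\sum_kb_k\,g(\theta+jh-kh)$. Let $b$ be real and $2M$-periodic, with $\|b\|_\infty=1$. Replacing $b$ by $-b$ if necessary, we have $b_m=(-1)^m$ for some $m$. The measure $\nu=\sum_k((-1)^k-b_k)\delta_{kh}$ satisfies the assumptions of Lemma~\ref{lem:periodic}, and
$$(g*\nu)(\theta+jh)=(-1)^jE(\theta)-(Kb)_j .$$
This sequence does not alternate, so $\|Kb\|_\infty\ge|E(\theta)|$.

Thus $K$ is an invertible convolution operator on $\Z/2M\Z$, and its inverse has norm at most $1/|E(\theta)|$ on $\ell^\infty(\Z/2M\Z)$. This inverse is again a convolution, and that norm is the $\ell^1$ norm of its kernel. By Young's inequality, the same bound holds on $\ell^p(\Z/2M\Z)$. Take $M$ so large that $a$ is supported in $[-M,M)$. As $K$ commutes with periodization, we obtain
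$$|E(\theta)|\,\|a\|_p\le\|Ka\|_{\ell^p(\Z)}+\sum_{j\notin[-M,M)}|(Ka)_j| .$$
Letting $M\to+\infty$ gives $|E(\theta)|^p\|a\|_p^p\le\sum_j|F(\theta+jh)|^p$. This is trivially true when $E(\theta)=0$, and we integrate over $\theta\in(0,h)$.

Finally, let $E_N=\sum_{k=1}^N(-1)^kg(\cdot-kh)$. The decay of $g$ gives
\begin{equation}\label{eq:trunc}
\big|E_N(u)-E(u)\ind_{[0,Nh]}(u)\big|\le C\big(e^{-\alpha|u|}+e^{-\alpha|u-Nh|}\big)
\end{equation}
with $C$ independent of $N$ and $u$. Hence $\|E_N\|_p=N^{1/p}\|E\|_{L^p(0,h)}+O(1)$. The same argument applies to $G$.
\end{proof}

We can now prove the main result. Recall that $A_p(r)$ and $B_p(r)$ are defined in \eqref{eq:AB}.

\begin{thm}\label{thm:main}
Let $p\in[1,+\infty)$ and $r>1$. Then $A_p(r)>0$, and for every $\Lambda$ such that $(p\lambda_n+1)_n$ is $r$-lacunary we have
$$\forall a\in\ell^p,\qquad A_p(r)\|a\|_p\le\Big\|\sum_na_n(p\lambda_n+1)^{1/p}t^{\lambda_n}\Big\|_p\le B_p(r)\|a\|_p .$$
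When $(p\lambda_n+1)_n$ is geometric with ratio $r$, both constants are the best possible.
\end{thm}

\begin{proof}
Take $\alpha=\beta=1/p$ and $h=\log r$. With $x=e^{-u}$ we have $g(u-kh)=x^{1/p}r^{k/p}e^{-r^kx/p}$. Since $|E|$ and $G$ are $h$-periodic,
\begin{equation}\label{eq:ident}
A_p(r)=\|E\|_{L^p(0,h)}>0,\qquad B_p(r)=\|G\|_{L^p(0,h)},
\end{equation}
and the interval $[1,r]$ in \eqref{eq:AB} may be replaced by $[y,ry]$ for any $y>0$.

For every $N$, lacunarity gives $(h,2h,\dots,Nh)\preceq s$, where $s=(\log q_0,\dots,\log q_{N-1})$. By Th.~\ref{thm:comparison} and Prop.~\ref{prop:lattice}, we get $A_p(r)\le A(s)\le B(s)\le B_p(r)$. By \eqref{eq:change}, this is the result for $a\in c_{00}$, and it extends to $\ell^p$ by density. The optimality follows from the last assertion of Prop.~\ref{prop:lattice}.
\end{proof}

The second point below is the sharp form of the upper estimate for quasi-lacunary sequences in \cite[Th.~3.5]{GaL}.

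\begin{cor}
Let $p\in[1,+\infty)$, $r>1$, and let $m\ge1$ be an integer.
\begin{enumerate}[(i)]
\item If $(q_n)_n$ is $r$-lacunary, the unconditional constant of $(t^{\lambda_n})_n$ in $L^p$ is at most $B_p(r)/A_p(r)$.
\item If $q_{n+m}\ge rq_n$ for all $n$, then $\|\sum a_nf_n\|_p\le m^{1/p'}B_p(r)\|a\|_p$ for all $a\in\ell^p$.
\end{enumerate}
Both bounds are optimal.
\end{cor}

\begin{proof}
The bound in (i) is immediate. It is optimal because the two extremal families of Prop.~\ref{prop:lattice} differ only by signs. For (ii), split the sum according to the residue of $n$ modulo $m$, apply Th.~\ref{thm:main} to each part, and use H\"older's inequality. For the optimality, take $q_{mk+j}=r^k(1+j\eta)$ and $a_{mk+j}=b_k$ for $0\le j<m$, with $b\in c_{00}$. As $\eta\to0^+$, the quotient $\|\sum a_nf_n\|_p/\|a\|_p$ tends to $m^{1/p'}$ times the corresponding quotient for $b$ and the sequence $(r^k)_k$.
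\end{proof}

\begin{rem}
Let $\gamma>0$. In $L^p\big((\log\frac1t)^{\gamma-1}dt\big)$, the substitution of section 2 sends the normalized monomials to $\Gamma(\gamma)^{-1/p}g(\cdot-\log q_n)$, with $\alpha=\gamma/p$ and $\beta=1/p$. The same proof therefore gives the best constants in this weighted space. They are $\Gamma(\gamma)^{-1/p}\|E\|_{L^p(0,h)}$ and $\Gamma(\gamma)^{-1/p}\|G\|_{L^p(0,h)}$.
\end{rem}

\section{Asymptotics and special cases}

In this section $h=\log r$. Note that $B_1(r)=1$ for every $r$.

\subsection{Large and small ratios}

\begin{prop}\label{prop:large}
As $r\to+\infty$, we have $1-A_1(r)\sim\dfrac{2\log r}{r}$ and, for $p\in(1,+\infty)$,
$$1-A_p(r)\sim B_p(r)-1\sim p'\,r^{-1/p}.$$
\end{prop}

\begin{proof}
We compute the integrals of \eqref{eq:AB} over $I=[h/r,h]$. Let $\sigma=\pm1$ and $\varphi_k(x)=r^{k/p}e^{-r^kx/p}$. Write $\sum_k\sigma^k\varphi_k=P+\varphi_0+Q$, where $P$ collects the terms $k<0$ and $Q$ the terms $k>0$. Uniformly on $I$,
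$$P=\sigma r^{-1/p}(1+o(1))\qquad\text{and}\qquad r^{-1/p}\le\varphi_0\le1 .$$
For $r\ge3$ and $k\ge1$ we have $r^{k-1}\ge2k-1$, so that
$$\sup_I\varphi_k=r^{(k-r^{k-1})/p}\le r^{(1-k)/p},\qquad\int_I\varphi_k\le pr^{-k}\sup_I\varphi_k\le pr^{-k}.$$
Thus $Q$ is uniformly bounded on $I$ and $\int_I|Q|=O(1/r)$. It follows that
$$\int_I\Big|\sum_k\sigma^k\varphi_k\Big|^p=\int_I|\varphi_0+P|^p+O(1/r).$$
Moreover $\int_I\varphi_0^p=e^{-h/r}-1/r=1-(1+o(1))h/r$.

If $p>1$, the function $r^{1/p}\big(|\varphi_0+P|^p-\varphi_0^p\big)\ind_I$ tends pointwise to $\sigma p\,\varphi_0^{p-1}$ on $(0,+\infty)$, and it is dominated by a multiple of $\varphi_0^{p-1}$. Since $\int_0^{\infty}\varphi_0^{p-1}=p'$, we get
$$\int_I|\varphi_0+P|^p=1+\sigma pp'r^{-1/p}+o(r^{-1/p}),$$
and we take $p$-th roots. If $p=1$ and $\sigma=-1$, then
$$\int_I|\varphi_0+P|=\int_I\Big(\varphi_0-\frac1r\Big)+o\Big(\frac hr\Big)=1-(2+o(1))\frac hr .\qedhere$$
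\end{proof}

\begin{cor}\label{cor:eps}
Let $r_p(\eps)$ be the infimum of the ratios $r$ such that \eqref{eq:eps} holds whenever $(p\lambda_n+1)_n$ is $r$-lacunary. As $\eps\to0$,
$$r_p(\eps)\sim\Big(\frac{p'}{\eps}\Big)^p\quad\text{if }1<p<+\infty,\qquad r_1(\eps)\sim\frac2\eps\log\frac1\eps .$$
\end{cor}

\begin{proof}
By Th.~\ref{thm:main}, a ratio $r$ is suitable if and only if $\max\{1-A_p(r),B_p(r)-1\}\le\eps$. This maximum is non-increasing in $r$, because the constants are optimal, and Prop.~\ref{prop:large} gives its behaviour at infinity.
\end{proof}

The exponent $q(q-1)$ in \eqref{eq:GL} is larger than $p$ for every $p\ne2$. For $p=2$, \eqref{eq:GL} is asymptotic to $64/\eps^2$, whereas $r_2(\eps)\sim4/\eps^2$.

\begin{prop}
Let $p\in[1,+\infty)$ and $c_p=2\sqrt2\,\big(p\int_0^\pi|\cos x|^pdx\big)^{1/p}$. As $r\to1$,
$$A_p(r)\sim\frac{c_p}{\sqrt{\log r}}\exp\Big(-\frac{\pi^2}{2\log r}\Big),\qquad
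B_p(r)\sim\frac{p^{1/p}\,\Gamma(1/p)}{(\log r)^{1/p'}} .$$
\end{prop}

\begin{proof}
For $\alpha=\beta=1/p$ we have $\widehat g(0)=p^{1/p}\Gamma(1/p)$, and Stirling's formula gives
$$|\widehat g(\xi)|\sim p^{1/p}\sqrt{2\pi}\,|\xi|^{\frac1p-\frac12}e^{-\pi|\xi|/2}\qquad(|\xi|\to+\infty).$$
As $h\to0$, the terms $j=\pm1$ and $j=0$ therefore dominate in \eqref{eq:poisson}. Uniformly in $u$, and with a real phase $\tau_h$,
$$E(u)=\frac2h\Big|\widehat g\Big(\frac\pi h\Big)\Big|\Big(\cos\Big(\frac{\pi u}h+\tau_h\Big)+o(1)\Big),\qquad G(u)=\frac{\widehat g(0)}h(1+o(1)).$$
The result follows from \eqref{eq:ident}.
\end{proof}

\subsection{The case $p=2$}\label{ss:two}
Here the constants are theta series:
$$A_2(r)=\sum_{k\in\Z}(-1)^kr^{-k^2/2},\qquad B_2(r)=\sum_{k\in\Z}r^{-k^2/2}.$$
Indeed, for $\alpha=\beta=1/2$ we have $\int_\R g\,g(\cdot-x)=1/\cosh(x/2)$. Hence
$$\int_0^hE^2=\int_\R gE=\sum_{k\in\Z}\frac{(-1)^k}{\cosh(kh/2)},$$
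and the same holds for $G$ without the signs. It remains to use Jacobi's identity $\big(\sum_{k\in\Z}y^{k^2}\big)^2=1+4\sum_{k\ge1}y^k/(1+y^{2k})$ with $y=\pm r^{-1/2}$.

Since $1/\cosh$ is a mixture of Gaussians, this case of Th.~\ref{thm:main} can also be obtained from the extremal majorants and minorants of \cite{CLV}. That method applies to quadratic forms, so it is specific to $p=2$.

\subsection{The case $p=+\infty$}

\begin{thm}\label{thm:infty}
Let $r>1$ and let $\Lambda$ be $r$-lacunary. For $a\in c_{00}$, put $S_n=a_0+\dots+a_n$. Then
$$A_1(r)\sup_n|S_n|\le\Big\|\sum_na_nt^{\lambda_n}\Big\|_\infty\le\sup_n|S_n| .$$
When $\lambda_n=r^n$, both constants are the best possible.
\end{thm}

\begin{proof}
Take $\alpha=\beta=1$, so that $g$ is the derivative of $\exp(-e^{-u})$. Let $f=\sum a_nt^{\lambda_n}$ and $S(s)=\sum_{\lambda_n\le e^s}a_n$. Then
$$f\big(\exp(-e^{-u})\big)=(g*S)(u).$$
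Since $\int g=1$, the upper bound follows, and it is attained by a single monomial.

Let $W$ be the function equal to $(-1)^k$ on $I_k$. We have $(g*W)(u)=\int_{u-h}^uE$, so $\|g*W\|_\infty\le A_1(r)$. Let $\theta$ be a point where $E$ changes sign. Suppose that $E$ also changes sign in $(\theta-h,\theta)$. Then $E$ alternates along an $h$-periodic set with at least two points per period. By \eqref{eq:trunc}, $E_N$ has at least $2N-O(1)$ zeros, whereas Lemma~\ref{lem:descartes} allows only $N-1$. So $E$ has constant sign on $(\theta-h,\theta)$, and
\begin{equation}\label{eq:W}
(g*W)(\theta+jh)=\pm(-1)^jA_1(r)\qquad(j\in\Z),
\end{equation}
with a sign independent of $j$.

We prove the lower bound. After multiplying $a$ by a scalar and taking real parts, we may assume that $a$ is real and that $\sup_n|S_n|=S_m=1$ for some $m$. Then $|S|\le1$, and $S=1$ on an interval of length at least $h$. Translating $S$, which does not change $\|g*S\|_\infty$, we may assume that $S=1$ on $I_0$. For an integer $M\ge2$, let $\chi$ be the continuous function equal to $1$ on $[-h,h]$, to $0$ outside $(-Mh,Mh)$, and affine in between. Put $\chi_j=\chi(\cdot-2Mhj)$ and
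$$\tilde S=\sum_{j\in\Z}\chi_j\,S(\cdot-2Mhj).$$
At each point at most one of the $\chi_j$ is non-zero. Hence $|\tilde S|\le1$ and $\sum_j|\chi_j(s)-\chi_j(u)|\le\frac{2|s-u|}{(M-1)h}$. Therefore, uniformly in $u$,
\begin{align*}
|(g*\tilde S)(u)|&\le\sum_j\chi_j(u)\,\|g*S\|_\infty+\int_\R g(u-s)\sum_j|\chi_j(s)-\chi_j(u)|\,ds\\
&\le\|f\|_\infty+O(1/M).
\end{align*}
The function $W-\tilde S$ vanishes on $I_0$ and satisfies the assumptions of Lemma~\ref{lem:periodic}. By \eqref{eq:W}, this forces $\|g*\tilde S\|_\infty\ge A_1(r)$. Letting $M\to+\infty$ gives $\|f\|_\infty\ge A_1(r)$.

Finally, let $\lambda_n=r^n$ and choose $a\in c_{00}$ such that $S_n=(-1)^n\chi(nh-Mh)$. Then $\sup_n|S_n|=1$, and $S=\chi(\cdot-Mh)W+O(1/M)$ uniformly on $\R$. Estimating as above, we get $\|f\|_\infty\le\|g*W\|_\infty+O(1/M)\le A_1(r)+O(1/M)$.
\end{proof}

This gives the high indices theorem for bounded functions with its best constant.

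\begin{cor}
Let $\Lambda$ be $r$-lacunary and assume that $f(t)=\sum_na_nt^{\lambda_n}$ converges on $[0,1)$. Then
$$\sup_n\Big|\sum_{k\le n}a_k\Big|\le\frac1{A_1(r)}\sup_{0\le t<1}|f(t)|,$$
and $1/A_1(r)$ is the smallest constant valid for all $r$-lacunary sequences.
\end{cor}

\begin{proof}
For $\rho\in(0,1)$, the series of $f(\rho t)$ converges uniformly on $[0,1]$. Th.~\ref{thm:infty}, applied to its partial sums, gives $A_1(r)\big|\sum_{k\le n}a_k\rho^{\lambda_k}\big|\le\sup|f|$ for every $n$. We let $\rho\to1$. The optimality is contained in Th.~\ref{thm:infty}.
\end{proof}

\end{document}
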